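\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Walk-regular graphs and the projective plane]{Walk-regular graphs, Kuratowski minors and the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a connected walk-regular graph is vertex-transitive if it embeds in the projective plane, or has no $K_5$ minor, or has no $K_{3,3}$ minor. No further connectivity is assumed. This extends the theorem of Kong, Wyman and Xi on 3-connected planar graphs. The conclusion fails on every closed surface other than the sphere and the projective plane, and it fails for graphs with no $K_6$ minor. The proof shows that all connected walk-regular graphs of degree at least three are 3-connected, and that for 3-connected graphs in our three classes it is enough to count closed walks of length at most ten. The number ten is optimal.
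\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a graph with adjacency matrix $A$. Vertices $a$ and $b$ are \emph{cospectral} when each spectral projection of $A$ has equal diagonal entries at $a$ and $b$, or equivalently when $(A^k)_{a,a}=(A^k)_{b,b}$ for every $k$. A graph whose vertices are all cospectral is \emph{walk-regular} \cite{GM}. Our graphs are finite, simple and connected unless we say otherwise.

Vertex-transitive graphs are walk-regular. The converse question is a discrete form of the echolocation problem of Wyman and Xi \cite{WX}, which asks whether local spectral data locate a point of a manifold up to isometry. Echolocation can fail on closed surfaces \cite{FKX}, but a closed surface whose points are all cospectral is homogeneous \cite{WWX}. Kong, Wyman and Xi \cite{KWX} found a counterpart for graphs: a 3-connected walk-regular planar graph is the graph of a Platonic solid, an Archimedean solid, a prism or an antiprism. Their proof uses 3-connectivity throughout. They also give a walk-regular graph on the torus that is not vertex-transitive.

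Our main result removes the connectivity hypothesis and goes beyond planar graphs.

\begin{theorem}\label{main}
A walk-regular graph is vertex-transitive if it has one of the following properties:
\begin{itemize}
\item[(a)] it embeds in the sphere or in the projective plane;
\item[(b)] it has no $K_5$ minor;
\item[(c)] it has no $K_{3,3}$ minor.
\end{itemize}
Under (b) or (c), it is $K_1$, $K_2$, a cycle, the graph of a Platonic solid, Archimedean solid, prism or antiprism, or one of $K_5$, $K_{3,3}$ and the Wagner graph $V_8$.
\end{theorem}

This follows from two independent statements. The first needs no topological assumption.

\begin{theorem}\label{conn}
Every walk-regular graph of degree at least $3$ is $3$-connected.
\end{theorem}

For vertex-transitive graphs this is due to Mader \cite{Mader} and Watkins \cite{Watkins}. For walk-regular graphs, 2-connectivity follows from a theorem of Sun, Yang and Xu \cite{SYX} on graphs of constant resistance curvature.

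The second statement uses only short walks. Call $G$ \emph{$L$-walk-constant} if $A^k$ has constant diagonal for all $k\le L$.

\begin{theorem}\label{ten}
A $3$-connected $10$-walk-constant graph with property (a), (b) or (c) is vertex-transitive.
\end{theorem}

The surfaces, the clique and the length are all best possible.

\begin{proposition}\label{sharp}
There is a walk-regular graph that is not vertex-transitive, has no $K_6$ minor, and embeds in every closed surface of Euler characteristic at most $0$. There is a $3$-connected planar $9$-walk-constant graph that is not vertex-transitive.
\end{proposition}

We take from \cite{KWX} the plan of turning walk counts into cycle counts and playing them against Euler's formula. Lemmas \ref{squares} and \ref{triangles} adapt arguments given there. The new difficulty is that a short cycle in the projective plane can be one-sided, and then it neither bounds a face nor separates. We deal with this by counting that ignores the embedding, and by producing two disjoint one-sided cycles. The proofs use neither a computer nor the classification in \cite{KWX}.

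\begin{remark}
Theorem \ref{conn} uses one spectral projection, which walks of bounded length need not control. We do not know whether 3-connectivity can be dropped from Theorem \ref{ten}.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec conn} proves Theorem \ref{conn}, and Section \ref{sec ex} gives the examples. Section \ref{sec surf} proves Theorem \ref{ten} under (a). Section \ref{sec minor} treats (b) and (c) and deduces Theorem \ref{main}.

\section{Walk-regular graphs are 3-connected}\label{sec conn}

Let $G$ be walk-regular of degree $d\ge3$. Let $\theta$ be its second largest eigenvalue and put $\lambda=d-\theta>0$. The columns of the projection onto the $\theta$-eigenspace have a common nonzero length. Normalizing them gives unit vectors $\Phi(v)$ with
\begin{equation}\label{eig}
\sum_{u\sim v}\Phi(u)=\theta\Phi(v),\qquad \sum_{u\sim v}\bigl(1-\langle\Phi(u),\Phi(v)\rangle\bigr)=\lambda .
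\end{equation}
Suppose that $V(G)=U\sqcup S\sqcup U'$, where $|S|\le2$ and $U,U'$ are nonempty with no edge between them.

\emph{Step 1: $\lambda\le1$.} Let $S$ send $e$ edges to $U$ and $e'$ edges to $U'$, so $e+e'\le2d$. Take the function equal to $1$, $e/(e+e')$, $0$ on $U$, $S$, $U'$, and subtract its mean. Its Rayleigh quotient gives
\[
\lambda\le\frac{ee'}{e+e'}\Bigl(\frac1{|U|}+\frac1{|U'|}\Bigr).
\]
This is at most $1$ if $|U|,|U'|\ge d$. Each vertex of $U$ has at least $d+1-|U|$ neighbors in $S$, and likewise for $U'$. So if $|U|<d$, then $|U|=d-1$, $e=2d-2$, $e'\le2$ and $|U'|\ge d+1$. The bound is then at most $4/(d+1)\le1$.

\emph{Step 2: one side maps into a half circle.} Let $\rho(X)$ be the largest eigenvalue of $G[X]$, and let $N(X)$ be the set of neighbors of $X$ outside $X$. By interlacing, $\rho(U)\le\theta$ or $\rho(U')\le\theta$. Choose a minimal nonempty set $X$ with $|N(X)|\le2$ and $\rho(X)\le\theta$. Then $G[X]$ is connected and $|X|\ge2$. Fix $x\in N(X)$. It has at least two neighbors in $X$, since a unique neighbor could be removed from $X$.

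By \eqref{eig}, each value of $(\theta-A_X)\Phi|_X$ is the sum of $\Phi$ over the neighbors in $N(X)$. If $\rho(X)<\theta$, then $(\theta-A_X)^{-1}$ has nonnegative entries, so $\Phi(X)$ lies in the cone spanned by $\Phi(N(X))$. If $\rho(X)=\theta$, pair the equation with the Perron vector $\psi$ of $G[X]$. This shows that $N(X)=\{x,y\}$ with $\Phi(y)=-\Phi(x)$. The component of $\Phi|_X$ orthogonal to $\Phi(x)$ is then $\psi$ times a fixed vector. In both cases we can write
\[
\Phi(v)=(\cos\varphi(v),\sin\varphi(v)),\qquad 0\le\varphi(v)\le\pi,\qquad v\in X\cup N(X),
\]
where $\varphi(x)=0$, and $\varphi$ is largest at the other vertex of $N(X)$ if there is one.

\emph{Step 3: an extremal vertex.} Let $\delta=\varphi(v)$ be the minimum of $\varphi$ on $X$. By Step 1 and \eqref{eig}, adjacent vertices make an angle of at most $\pi/2$. Hence $\delta\le\pi/2$, and each neighbor $u\ne x$ of $v$ has $\beta_u=\varphi(u)-\delta\in[0,\pi/2]$. The component of \eqref{eig} orthogonal to $\Phi(v)$ gives $\sum\sin\beta_u\le\sin\delta$. In particular $\beta_u\le\delta$, so
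\[
\sum(1-\cos\beta_u)=\sum\sin\beta_u\tan(\beta_u/2)\le\sin\delta\tan(\delta/2)=1-\cos\delta .
\]
Thus $\lambda\le2(1-\cos\delta)$, and $\delta>0$. At $x$, two neighbors in $X$ already contribute at least $2(1-\cos\delta)$ to $\lambda$. So all other neighbors of $x$ have the same image as $x$. Then $\sum_{u\sim x}\Phi(u)$ has a positive second coordinate, contrary to \eqref{eig}. This proves Theorem \ref{conn}. \qed

\section{Extremal examples}\label{sec ex}

Let $W$ have vertices $w_i,a_i,b_i$ for $i\in\mathbb Z_4$. Join $a_i$ and $b_i$ to each other and to $w_i,w_{i+1}$, and add the edges $a_ia_{i+2}$ and $b_ib_{i+2}$. This is the 4-regular example of \cite[Section 3.3]{KWX}; see also \cite{GM}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Functions that are odd under the swap $a_i\leftrightarrow b_i$ vanish at the $w_i$ and contribute the eigenvalues $0,0,-2,-2$. On even functions, the Fourier transform on $\mathbb Z_4$ splits $A$ into the blocks
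\[
\begin{pmatrix}0&\sqrt2\,|1+\zeta|\\ \sqrt2\,|1+\zeta|&1+\zeta^2\end{pmatrix},\qquad\zeta^4=1 .
\]
So the spectrum is $4,2^{(3)},0^{(3)},(-2)^{(5)}$, and the spectral measure at $w_i$ is $(\delta_4+3\delta_2+3\delta_0+5\delta_{-2})/12$. This is the average over all vertices. The other eight vertices form one orbit, so they have the same measure. The two triangles at $a_i$ share an edge and those at $w_i$ do not, so $W$ is not vertex-transitive.

Draw the eight triangles in an annulus, with $a_i$ and $b_i$ on opposite boundary circles. If all $a_i$ are on one circle, two crosscaps carry the four remaining edges. If $a_0,a_1,b_2,b_3$ are on one circle, a second annulus carries them. So $W$ embeds in the Klein bottle and the torus, hence in all the stated surfaces. Contracting those four edges gives a $K_{4,4}$ minor, so $W$ does not embed in the projective plane.

In a $K_6$ minor, at least two branch sets avoid the $w_i$. They lie in one 4-cycle, say $a_0b_0b_2a_2$, and each has five or more neighbors. So they are $\{a_0,a_2\}$ and $\{b_0,b_2\}$. Each other branch set contains one $w_i$, and to reach the other three it needs one of $a_1,b_1,a_3,b_3$. Only two edges then join the sets of $w_1,w_2$ to those of $w_3,w_0$, whereas four are needed.

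For the second example, replace each vertex of the truncated icosahedron by a triangle. A closed walk of length at most $9$ lifts to a closed walk in the cubic tree with its vertices replaced by triangles, which is vertex-transitive. So the graph is $9$-walk-constant. Some of its vertices lie on a 10-cycle and others do not.
\end{proof}

\section{Walk-regular graphs on the sphere and the projective plane}\label{sec surf}

\subsection{Auxiliary lemmas}
In this section $G$ is 3-connected and 10-walk-constant, with degree $d$ and $n$ vertices. It is embedded in a surface $\Sigma$, which is the sphere if $G$ is planar and the projective plane otherwise. Every face is then bounded by a cycle \cite[Section 5.5]{MT}, and we call that cycle a face too. A \emph{corner} is a pair of edges at a vertex. The \emph{link} of a vertex is the graph induced on its neighbors. We use four standard facts.
\begin{itemize}
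\item[(F1)] Two one-sided cycles meet, and they cross if they meet in one vertex only. A connected subgraph without one-sided cycles lies in a disc.
\item[(F2)] An induced two-sided cycle that is not a face has vertices on both sides. By 3-connectivity, each side is attached to at least three vertices of the cycle.
\item[(F3)] Two faces share no corner. More generally, call some cycles through $v$ a \emph{cone} if their corners at $v$ close up cyclically on a proper subset of the edges at $v$. The cycles of a cone are not all faces.
\item[(F4)] Put $\kappa(v)=1-d/2+\sum_{f\ni v}1/|f|$, summed over faces. Then $\sum_v\kappa(v)=\chi(\Sigma)\ge1$. In particular $3\le d\le5$.
\end{itemize}

The first two lemmas do not use the embedding.

\begin{lemma}\label{cycles}
If $k\le10$ and $k$ is less than twice the girth, then all vertices lie on the same number of $k$-cycles.
\end{lemma}
\begin{proof}
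The number $b_k$ of closed non-backtracking walks of length $k$ at $v$ is a diagonal entry of a polynomial of degree $k$ in $A$. So it is independent of $v$ for $k\le10$. Write $b_k=\gamma_k(v)+\beta_k(v)$, where $\beta_k$ counts the walks whose last step reverses the first. Then $\beta_k=0$ for $1\le k\le4$. For $k\ge5$, deleting those two steps and using inclusion--exclusion gives
\[
\beta_k(v)=db_{k-2}-2\gamma_{k-2}(v)-(d-2)\gamma_{k-4}(v)-(d-1)\beta_{k-4}(v).
\]
So $\gamma_k$ is constant. Below twice the girth, it counts each $k$-cycle through $v$ twice and nothing else.
\end{proof}

Let $t,q,p$ be the numbers of $3$-, $4$- and $5$-cycles through a vertex. When $t=0$, let $h$ be the number of $6$-cycles.

Suppose discs are attached along some cycles of $G$. Call a closed walk \emph{essential} if it is not null-homotopic in the resulting complex, and let $\ell$ be the least length of such a walk. Essential closed walks of length $\ell$ are induced cycles.

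\begin{lemma}\label{essential}
If the universal cover of the complex has a vertex-transitive $1$-skeleton and $\ell\le10$, then all vertices lie on the same number of essential $\ell$-cycles.
\end{lemma}
\begin{proof}
Null-homotopic closed walks correspond to closed walks in the cover, so their number is constant. Subtract it from $(A^\ell)_{v,v}$.
\end{proof}

\begin{lemma}\label{solid}
Suppose some cycles of a graph are the faces of a map on a closed surface, and every vertex has the cyclic sequence of face lengths of a given Platonic or Archimedean solid. Then the graph is that of the solid, of its antipodal quotient, or of the pseudorhombicuboctahedron. If the graph is $G$, it is vertex-transitive.
\end{lemma}
\begin{proof}
Realize the faces by the regular spherical polygons of the solid. The surface gets curvature $1$, so it is the round sphere or its antipodal quotient. By the classical list of spherical maps with one vertex type (see \cite{DM}), its universal cover is the solid or the pseudorhombicuboctahedron. The antipodal map commutes with all symmetries. The pseudorhombicuboctahedron has no antipodal symmetry, and it is not 7-walk-constant \cite[Section 4, Case (13)]{KWX}.
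\end{proof}

The next lemma is in the spirit of \cite{PV}.

\begin{lemma}\label{arc}
Let $H$ be a loopless cubic multigraph of girth $g\le5$ whose edges all lie on the same number of $g$-cycles. Then $H$ is arc-transitive.
\end{lemma}
\begin{proof}
All corners lie on the same number $\mu\ge1$ of $g$-cycles. For $g=2,3$, this makes $H$ a triple edge or $K_4$. Let $g=4,5$. If $\mu=1$, apply Lemma \ref{solid}. If $\mu\ge2$, the ball of radius two about a vertex has no outgoing edge, and $H$ is $K_{3,3}$ or the Petersen graph.
\end{proof}

Two cases below lead to an \emph{expansion} of a simple cubic graph $K$. This means that $V(G)$ is partitioned into cycles, the \emph{nodes}, indexed by $V(K)$. Each edge of $K$ corresponds to a 4-cycle, a \emph{band}. Two opposite edges of a band, its \emph{gluing edges}, lie on the corresponding nodes; the other two are its \emph{sides}. There are two kinds.
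\begin{itemize}
\item[(E1)] $G$ is cubic, the nodes are hexagons, and gluing edges alternate around each node. The \emph{cells} are the nodes and bands. Put $\omega=2$.
\item[(E2)] $G$ is 5-regular, the nodes are triangles, and each band has one diagonal, these diagonals forming a perfect matching. The \emph{cells} are the nodes and the two triangles of each band. Put $\omega=1$.
\end{itemize}
Filling in the cells gives a surface that retracts onto $K$. Its boundary cycles, the \emph{rims}, partition $V(G)$. A rim along $m$ bands is essential and has length $\omega m$. The universal cover has as 1-skeleton a Cayley graph of $\mathrm{PGL}_2(\mathbb Z)$ or $\mathrm{PSL}_2(\mathbb Z)$, so Lemma \ref{essential} applies.

Assume that two-sided cells are faces. Call an induced connected subgraph $K'$ of $K$ \emph{flat} if its nodes and bands span no one-sided cycle. The cells of a flat $K'$ are faces and lie in a disc. If $K-K'$ is connected, the rest of $G$ lies beyond just one boundary circle of their union. Hence:
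\begin{itemize}
\item[($*$)] $K'$ is a plane graph whose bounded faces correspond to rims, and all edges leaving $K'$ start into its outer face.
\end{itemize}

\begin{lemma}\label{expansion}
Let $G$ be an expansion of $K$ in which two-sided cells are faces, each rim runs along at least four bands, and $\ell\le5\omega$. If $G$ is not vertex-transitive, then $|K|\le8$. If also $\ell\le4\omega$, then $|K|=4$.
\end{lemma}
\begin{proof}
Let $C$ be an essential $\ell$-cycle that is not a rim. We claim that $C$ uses a gluing edge, and shares a vertex with a second essential $\ell$-cycle. In (E1) the first claim is clear. The gluing edge lies in half a band or half a node contained in $C$, and we may substitute the other half.

In (E2), the cells at $v$ arrange its neighbors in a path $u_0\dots u_4$, where $vu_1u_2$ is the node and $vu_3$ the diagonal. Without gluing edges, the induced cycle $C$ has only corners $u_0vu_3$ and $u_0vu_4$. Each side is $vu_0$ at one end and $vu_4$ at the other, so counting ends excludes $u_0vu_3$, and $C$ is a rim. So $C$ has a gluing edge, and it is $vu_2$ at one of its ends. There $C$ has the corner $u_0vu_2$ or $u_2vu_4$, and $v$ may be replaced by $u_1$ or $u_3$.

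If each vertex is on exactly one essential $\ell$-cycle, these are therefore the rims, and Lemma \ref{solid} applies. Otherwise, by Lemma \ref{essential}, every vertex is on such a cycle $C$. Being induced, $C$ projects to $K$ without backtracking. Having a gluing edge, it crosses fewer than $\ell/\omega$ bands. Call a cycle of $K$ \emph{short} if its length is below $\ell/\omega\le5$. Then every vertex of $K$ is on a short cycle, and no rim runs just once around a short cycle.

The graph $K$ has no bridge, since $G$ is 3-connected. Suppose it has a 2-edge cut. One side is flat by (F1). Take a minimal flat side $Z$ of such a cut, drawn as in ($*$). We have $|Z|\ge4$, and a short cycle that leaves $Z$ contains only the two ends of the cut in $Z$. So $Z$ contains a short cycle $c$, which is not a bounded face. A chord alone inside $c$ would give a rim along three bands. So $c$ encloses vertices. At least two edges leave $c$ outwards, so at most two go inwards. This contradicts minimality, so $K$ is 3-edge-connected.

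Let $|K|\ge6$. Each short cycle $c$ is now induced, and $K-c$ is connected. By ($*$), $c$ is not flat. By (F1), any two short cycles meet, and so share an edge. Every vertex is thus within distance one of a fixed short cycle, and $|K|\le8$. If $\ell\le4\omega$, short cycles are triangles, and two of them sharing an edge would give a 2-edge cut.
\end{proof}

We now go through the cases in Table \ref{table}, which by (F4) are exhaustive.

\begin{table}[ht]
\begin{tabular}{r|l|l}
Case & Parameters & Graphs that can arise\\ \hline
(1) & $d=3$, $t>0$ & $K_4$, truncations of arc-transitive multigraphs\\
(2) & $d=3$, $t=0$, $q\ge2$ & prisms, M\"obius ladders\\
(3) & $d=3$, $t=0$, $q=1$ & crossed prisms; $(4,6,6)$, $(4,6,8)$, $(4,6,10)$\\
(4) & $d=3$, girth $5$, $p\ge2$ & dodecahedron, Petersen graph\\
(5) & $d=3$, girth $5$, $p=1$ & $(5,6,6)$\\
(6) & $d=4$, $t\ge3$ & squares of cycles\\
(7) & $d=4$, $t=2$ & line graphs of arc-transitive graphs\\
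(8) & $d=4$, $t=1$, $q\ge3$ & $(3,4,4,4)$\\
(9) & $d=4$, $t=1$, $q=2$ & $(3,4,5,4)$\\
(10) & $d=5$, $t\ge5$ & icosahedron, $K_6$, $\overline{C_8}$, $\overline{2C_4}$\\
(11) & $d=5$, $t=4$ & $(3,3,3,3,4)$, $(3,3,3,3,5)$
\end{tabular}
\caption{A symbol stands for a solid or its antipodal quotient. Not every graph listed embeds in $\Sigma$.}\label{table}
\end{table}

\subsection{The cubic cases}
By (F2), two-sided induced cycles of length at most $5$ are faces.

\subsection*{Case (1)}
Two triangles at a vertex share an edge, and their other two vertices lie on one or three triangles. So either $G=K_4$ or $t=1$. In the latter case, contract the triangles to get a cubic multigraph $H$ in $\Sigma$. Its girth $g$ is at most $5$. With the triangles filled in, the shortest essential cycles have length $2g$. Those through $v$ correspond to the $g$-cycles through the edge of $H$ at $v$. Lemmas \ref{essential} and \ref{arc} make $H$ arc-transitive, so $G$ is vertex-transitive.

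\subsection*{Case (2)}
If $G$ contains $K_{2,3}$, then $G=K_{3,3}$. Otherwise one vertex of the larger part would have a third neighbor of its own and lie on two 4-cycles, while the smaller part lies on at least three. Without $K_{2,3}$, each corner is on at most one 4-cycle. For $q=3$, apply Lemma \ref{solid}. For $q=2$, the edges on two 4-cycles form a perfect matching, and each 4-cycle contains two of them. So $G$ is a prism or a M\"obius ladder.

\medskip
In Cases (3) and (5), the shortest cycles partition $V(G)$. We call the other edges \emph{spokes}, and two spokes between the same two shortest cycles a \emph{double}. Three such spokes would create an extra shortest cycle. Any other cycle alternates between spokes and \emph{segments} of shortest cycles.

\subsection*{Case (3)}
A 5-cycle comes from a double with adjacent ends in one square and opposite ends in the other. This double gives two 5-cycles. They cover its four ends twice and the remaining diagonal of the second square once. So $p$ is odd, and both diagonals of every square are pairs of ends of doubles. This leaves no room for adjacent ends. Hence $p=0$, and all doubles join diagonals.

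Around a square, take the alternating sum of the numbers of 6-cycles through its vertices. It is $0$. A segment of length one contributes $0$, and a double contributes $\pm4$ according to its diagonal. So if there is a double, both diagonals of every square carry one. Then $G$ is a ring of squares joined along diagonals (a crossed prism), which is vertex-transitive.

Suppose there is no double. A 6-cycle has three segments of length one. Two 6-cycles on one edge of a square would give a double, so $h\le2$. If $h=2$, apply Lemma \ref{solid}.

Let $h=0$. Then $\kappa\le1/28$, and $\kappa(v)>0$ requires a 4-face and a 7-face at $v$. A 7-face has segments $1,1,2$, so it shares a corner with a square, which must be one-sided. At most one square is one-sided. Hence there are at most four 7-faces and at most $16$ vertices with $\kappa>0$, contrary to (F4).

Let $h=1$. The 6-cycles and squares make $G$ an expansion of kind (E1). Here $K$ is simple because there are no doubles, and rims have length at least $8$. The edges leaving a node do so in three pairs, each pair on one side, so two-sided nodes are faces by (F2). We claim that
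\begin{equation}\label{rim}
\ell\le10,\quad\text{and}\quad \ell\le8\ \text{ if }|K|\le8 .
\end{equation}
If all cells are faces, then $K$ is embedded in $\Sigma$ with the rims as faces. Euler's formula gives \eqref{rim}. For $|K|=4$ it forces all rims to have length $8$, and Lemma \ref{solid} applies.

Otherwise some node $u$ is one-sided. Indeed, suppose a square is one-sided while its two nodes are faces. The boundary of its M\"obius neighborhood passes each of its vertices twice, and the spokes leave at four consecutive passes. The other four passes lie on one face, which is then not a cycle. Now $K-u$ is flat, and we apply ($*$). It is not a triangle, so $|K|>4$ and its outer face has length at least $4$. Its $|K|/2-1$ bounded faces have total length at most $3|K|-10$, which gives \eqref{rim}.

By \eqref{rim} and Lemma \ref{expansion}, $G$ is vertex-transitive.

\subsection*{Case (4)}
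Two pentagons that meet share a path with one or two edges. For a pentagon $P$, let $m_1,m_2$ count the pentagons of each kind meeting it. Then $2m_1+3m_2=5(p-1)$ and $m_1,m_2\le5$. If $m_2\ge4$, then $P$ and its neighbors span all but at most one edge of a Petersen graph, and 3-connectivity makes $G$ the Petersen graph. If $m_2=0$ for all $P$, then $p=3$ and Lemma \ref{solid} applies. There remain $(p,m_1,m_2)=(4,3,3)$, $(3,2,2)$ and $(2,1,1)$.

If $p=4$, each vertex is on a one-sided pentagon. These all meet a fixed one, so $n\le5+5+3$. As $5$ divides $4n$, we get $n=10$. But the Petersen graph has $p=6$.

For $p=2,3$, take pentagons $muu_iw_iw$ ($i=1,2$) sharing the corner $umw$. No third pentagon has this corner.

Let $p=3$. By symmetry, the third pentagon at $m$ contains $mww_1$. It is also the third at $w$. So the two further pentagons at $w_2$ avoid $w$ and contain $u_2$. The third pentagon at $u$ avoids $m$, so it contains $u_1uu_2$. It is therefore one of those two, say $u_1uu_2w_2z$. Then $u_1w_1ww_2z$ is a fourth pentagon at $w$.

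Let $p=2$. Each pentagon shares a corner with one pentagon and the opposite edge with another. So the pentagons form closed ladders in which every second rung is subdivided. The remaining edges, which are on no pentagon, join subdividing vertices such as $m$. The vertex $u$ lies on the 6-cycle $uu_1w_1ww_2u_2$. We show that $m$ lies on none. A 6-cycle through $umw$ would give a triangle or a third pentagon at $u$. A 6-cycle through the third edge $mm'$ would contain a ladder path of length $5$ from $m$ to $m'$. Then $m'$ would be the next subdividing vertex, and $mm'$ would lie on a pentagon. This contradicts Lemma \ref{cycles}.

\subsection*{Case (5)}
By (F4), $h\ge1$. A double has non-adjacent ends in both of its pentagons; call the vertex between them a \emph{middle}. Each double gives one 6-cycle, and all other 6-cycles have three segments of length one. Let $w(e)$ count those of the second kind on a pentagon edge $e$. Two of them on $e$ produce a double, and the spokes at the ends of $e$ lead to its middles. So $w\le2$. Summing the counts of 6-cycles around a pentagon shows that its number of doubles has the parity of $h$. The five equations for $w$ around a pentagon have a unique solution.

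If there are no doubles, then $w=h/2=1$ and Lemma \ref{solid} applies.

Suppose $h$ is odd. Each pentagon $abcde$ has one double, say at $a,c$. Then $w(de)=(h+1)/2$, and $w=(h-1)/2$ on the other edges. For $h=3$, the spokes at all vertices $d,e$ lead to middles, but there are only half as many middles. For $h=1$, spokes join vertices of the same class $\{a,c\}$, $\{b\}$ or $\{d,e\}$. A 7-cycle through a double has four vertices of the first class and two of the third.

Any other 7-cycle has segments $1,1,2$, and at most one spoke of each of the first two classes. It cannot have three spokes of the third class, as its segments would be $1,1,1$. If it had two, the third spoke of the 6-cycle through them would be parallel to a double, or two segments would have length $2$. So it has one spoke of each class, with three vertices of the first class and two of the third. These two classes are equally large, so Lemma \ref{cycles} fails for $k=7$.

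Suppose $h$ is even and $abcde$ has doubles at $a,c$ and at $b,d$. Then $w(de)=w(ea)=h/2$, and $w=h/2-1$ on the other edges. Such pentagons form a ring linked by doubles. The spoke at $e$ is in no double, so it does not lead to a middle, and $h=2$. The 6-cycle on $ea$ continues along $aa'$ and $a'e'$ in the next pentagon. So the spokes at the vertices $e$ of the ring end at consecutive vertices of a single pentagon $Q$, and they use all of its vertices. A cycle with three spokes that meets $Q$ has length $6$ or at least $8$. So $Q$ meets no 7-cycle, although every double gives one. This contradicts Lemma \ref{cycles}.

\subsection{The 4-regular cases}
Every edge cut is even, so by (F2) two-sided triangles are faces.

\subsection*{Case (6)}
Suppose an edge is on three triangles, with third vertices $a,b,c$. If $a$ were adjacent to neither $b$ nor $c$, it would be on at most two triangles. If $a,b,c$ induced a path, its ends would be on three triangles and the ends of the edge on five. So $G=K_5$.

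Otherwise each link is $C_4$, $P_4$ or $K_3\cup K_1$. For $t=4$, apply Lemma \ref{solid}. A link $K_3\cup K_1$ gives an edge on no triangle, and disjoint copies of $K_4$ at its two ends. Each contains a one-sided triangle by (F3), contrary to (F1). So for $t=3$ all links are paths. The edges on two triangles form a 2-factor, in which the two neighbors of any vertex are adjacent in $G$. The 2-factor has no triangle, since the other triangle on one of its edges would have two edges on no further triangle. So $G$ is the square of a cycle.

\subsection*{Case (7)}
Suppose no two triangles share an edge. Then $G$ is the line graph of a cubic graph $H$. Assigning each edge of $H$ to one of its ends, with every vertex used, exhibits $H$ as a minor of $G$. So $H$ has girth at most $5$. Fill in the triangles and apply Lemmas \ref{essential} and \ref{arc}.

Otherwise there is a \emph{diamond}, with \emph{spine} $ab$ and \emph{tips} $x,y$. No tip is a spine vertex. The fourth edges $aa',bb'$ are \emph{free}, meaning on no triangle, and they lead to spine vertices. Put $\beta=1$ if $a'\sim b'$, in which case $a'b'$ is a spine, and $\beta=0$ otherwise. Let $\gamma$ count the common neighbors of $x,y$ other than $a,b$. Put $\delta(x)=1$ if $x$ is a tip of a second diamond, and $\delta(x)=0$ otherwise. Let $\alpha(a,x)$ count the 4-cycles through $a'ax$. Counting by corners at $a$ and at $x$ gives
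\[
q=1+\beta+\gamma+\alpha(a,x)+\alpha(a,y)=1+2\gamma+\delta(x)+\alpha(a,x)+\alpha(b,x).
\]
Adding the same equations for $b$ and $y$ yields $2\beta=2\gamma+\delta(x)+\delta(y)$.

\emph{Sub-case: $\beta=\gamma=1$.} There are triangles $xzx_2$ and $yzy_2$, in no diamond. Here $\alpha(a,x)=\alpha(b,x)$, so $q\ge3$ is odd. The vertex $z$ has two 4-cycles through $xzy$, at most two through $x_2zy_2$, and no others. So $q=3$. Then $xx_2$ is on no 4-cycle and $zx_2$ is on one. Hence $x_2$ is on at most two, a contradiction.

\emph{Sub-case: $\beta=\delta(x)=\delta(y)=1$.} All $\alpha$ vanish, as a free edge is on no triangle. By connectivity, $G$ consists of necklaces of at least three diamonds, with the diamonds paired by free edges. Each pair gives four 5-cycles with four spine vertices and one tip. Every other 5-cycle has one free edge, three spine vertices and two tips, and passes through a diamond that meets both members of a pair. Each pair has at most eight of these, with equality only if its members are opposite in a necklace of four. There are twice as many spine vertices as tips, so constancy of $p$ forces equality. Hence $G=W$, which does not embed in $\Sigma$.

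\emph{Sub-case: $\beta=\gamma=0$ for all diamonds.} There are as many tips as spine vertices. Call the remaining vertices \emph{plain}. A 4-cycle through a tip is its diamond or an \emph{$\alpha$-cycle} $aa'x'x$ with $x'$ a tip. An edge $xx'$ is on at most one $\alpha$-cycle, since $\beta=0$. A 4-cycle through a plain vertex contains no tip and uses one edge of each of its triangles.

Let $q\ge2$. A triangle at a tip $x$ outside its diamond contains a second tip, and hence a third. So no vertex is plain. Each edge of this triangle is on exactly one $\alpha$-cycle, and $q=3$. The three diamonds at the triangle are pairwise joined by free edges, and their other tips form a triangle. This determines a graph on 12 vertices, in which tips lie on seven 5-cycles and spine vertices on eight, as noted in \cite{KWX}.

Let $q=1$, so there are no $\alpha$-cycles. On a 5-cycle, a run of three spine vertices would give an $\alpha$-cycle, and a run of four would give $\beta=1$. Two separate runs would put a free edge on a triangle. So a 5-cycle has at most one run, of length at most two, and it has at least as many tips as spine vertices. A triangle has zero or two plain vertices, because their 4-cycles pair them up. If plain vertices exist, some triangle has two of them and a tip. With their 4-cycle it gives a 5-cycle with a tip and no spine vertex, contrary to constancy of $p$.

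So no vertex is plain. A 5-cycle would consist of two spine vertices and three tips of one triangle, giving an $\alpha$-cycle or adjacent tips of one diamond. Hence $p=0$. By (F3), the two triangles and the 4-cycle at a vertex are not all faces. So $\kappa\le0$ everywhere, contrary to (F4).

\medskip
Now let $t=1$, so $q\ge2$ by (F4). Edges on triangles are \emph{T-edges} and the others are \emph{F-edges}. A vertex $v$ has triangle $T(v)=vxy$ and F-neighbors $a,b$. We call 4-cycles \emph{squares}. They are induced and have no two consecutive T-edges.

\begin{lemma}\label{squares}
Two-sided squares are faces.
\end{lemma}
\begin{proof}
Let $C=a_1a_2a_3a_4$ be a counterexample bounding a minimal disc, with inner vertex set $X$. A vertex of $X$ adjacent to opposite vertices of $C$ would have degree two. So all triangles and squares meeting $X$ are faces. Hence each vertex of $X$ is on at most one \emph{long} face, of length at least $5$, and if it is on one then $q=2$. By (F2) and parity, $C$ sends four edges to each side, and they have at least three distinct ends there. The numbers of inner edges at the $a_i$ are $(1,1,1,1)$ or $(0,1,1,2)$, since $(0,1,2,1)$ gives a 2-cut.

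In the first pattern, the triangles of the $a_i$ lie on two opposite edges of $C$, one on each side. Let $a_4a_1b$ be the inner one, and let $b_2,b_3$ be the inner neighbors of $a_2,a_3$. The inner faces on $a_1a_2$, $a_2a_3$, $a_3a_4$ pairwise share a vertex of $X$, so at most one is long. If the first and third are squares, then $\{b_2,b_3\}$ is a cut. Otherwise $q=2$, while $a_2$ or $a_3$ is on three squares.

In the second pattern, the inner face $F_0$ along $a_4a_1a_2$ is long, so $q=2$. The inner face $F_1$ on $a_2a_3$, and the face $F_3$ between the inner edges at $a_4$, are therefore not long. If $F_3$ is a triangle, then $T(a_3)=a_2a_3z$, and $\{z,a_4\}$ or $\{z,a_1\}$ is a cut. So $T(a_4)=a_3a_4b$ is an inner face, and $F_1=a_2a_3bb_2$ and $F_3$ are squares. The fourth face at $b$ is long and contains $bb_2$. With $F_0$, this gives two long faces at $b_2$.
\end{proof}

If $n\le12$, Euler's formula forces $n=12$ and all faces to be triangles or squares, and Lemma \ref{solid} applies. So assume $n\ge15$.

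\emph{We have $q\le3$.} Otherwise every vertex whose triangle is a face lies on a one-sided square. Suppose all triangles are faces, and fix a one-sided square $Q$ with $j\le2$ T-edges. It has at most $8-j$ neighbors. A vertex at distance two from $Q$ is on a square crossing $Q$ at a single vertex. There both squares use one T-edge. So that vertex is an F-neighbor of the third vertex of a triangle on an edge of $Q$. Hence $n\le4+(8-j)+2j\le14$.

Suppose instead that a triangle $T$ is one-sided. A vertex at distance two from $T$ is a common neighbor of the two F-neighbors of some $u\in T$, and each $u$ has at most two such vertices. As $n\ge15$, all six exist and are distinct. Their one-sided squares at different vertices $u$ are disjoint, contrary to (F1).

Let $w(e)$ count the squares on an edge $e$, and $c(v)\le2$ those on the corner $avb$. Then
\begin{equation}\label{load}
q=w(vx)+w(vy)+c(v).
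\end{equation}
\emph{There is no $K_{2,3}$.} A copy of $K_{2,3}$ forces $q=3$. Each of its two hubs uses one T-edge in it, and exactly one vertex of the larger part is joined to both hubs by F-edges. These last vertices are precisely the vertices with $c=2$. At a hub $v$ we have, say, $w(vx)=2$ and $w(vy)=0$. By \eqref{load}, $w(xy)=1$ and $c(y)=2$. So each hub has a vertex with $c=2$ in its triangle, and no triangle has two hubs. But there are twice as many hubs as such vertices.

So each corner is on at most one square. By \eqref{load}, the values of $w$ on a triangle are $(1,1,1)$ or $(2,1,1)$ if $q=3$, and $(1,1,1)$ or $(1,1,0)$ if $q=2$. Up to renaming, the corners at $v$ that lie on squares are given by one of these types:
\[
\begin{array}{llll}
q=3:& R=\{ab,xa,yb\},& R'=\{ab,xa,ya\},& D=\{xa,xb,ya\};\\
q=2:& O=\{xa,yb\},& Y=\{xa,ya\},& Z=\{xa,ab\}.
\end{array}
\]
In types $R',D,Y$, the triangle and the squares on $xa,ya$ form a cone, which contains a one-sided cycle. These are exactly the vertices having a \emph{light} F-edge, one with $w=q-2$, namely $vb$.

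\emph{There is no triangular prism.} Each edge leaving a prism would be light. The cone at its other end is built on an F-edge that is not light, so it avoids the prism. The prism contains a cone as well, contrary to (F1).

\subsection*{Case (8)}
Here $q=3$. Suppose $v$ has type $R'$. Then $w(va)=3$, so $a$ has type $R'$ too. Let $T(a)=ax'y'$, and let $b'$ be the other F-neighbor of $a$. As there is no prism, the three squares on $va$ contain the edges $bx'$, $xb'$, $yy'$, after renaming. The vertex $b$ has the light edge $bv$ and a square on the corner $vbx'$. So it has type $R'$, and $w(bx')=3$. Repeating this, $G$ is a ring of triangles linked by edges with $w=3$. Each has two vertices of type $R'$, and the third vertices form a cycle of F-edges. These vertices have $c=1$, which forces that cycle to have length $4$. So $n=12$, a contradiction.

Suppose $v$ has type $D$, with squares $vxx_1a$, $vxx_2b$ and $vyy'a$. Then $x$ has type $D$ and $y$ has type $R$. Since $vb$ is light, $b$ has type $D$ and $bx_2$ is a T-edge with $w=2$. A square on the corner $yxx_2$ would complete a prism, so the third square at $x$ is $xyy''x_1$. As $y$ has type $R$, we have $y'\ne y''$, and there is a square $yy'uy''$.

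There is no prism, so $a$ and $x_1$ have type $R$. If $ax_1$ were a T-edge, then $ay'$ and $x_1y''$ would be F-edges. Then $y'u$ and $uy''$ would both be T-edges, which is impossible. So $ax_1$ is an F-edge, $T(a)=ay'z$ and $T(x_1)=x_1y''z''$. The second square on $ax_1$ gives $z\sim z''$.

The same configuration occurs at $b$, and we mark its vertices with bars. The cones at $v$ and $b$ lie in $T(v)\cup T(a)\cup T(x_1)$ and $T(b)\cup T(\bar a)\cup T(\bar x_1)$, and they meet. Neither $T(v)$ nor $T(b)$ is shared, since no F-edge is on a triangle. So, say, $T(a)$ contains $\bar a$ or $\bar x_1$. That vertex has one F-neighbor in $T(b)$ and the other in $\{\bar a,\bar x_1\}$, so it is $z$. It follows that $\{z,z''\}=\{\bar a,\bar x_1\}$ and $\{y',y''\}=\{\bar y',\bar y''\}$. No edge leaves these four triangles, so again $n=12$.

Hence all vertices have type $R$, and Lemma \ref{solid} applies to the triangles and squares.

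\subsection*{Case (9)}
Here $\kappa\le1/30$, so $n\ge30$. Counting triangles and squares shows that $6$ divides $n$. A \emph{$j$-square} is a square with $j$ T-edges. A 5-cycle with a chord is a \emph{house}, the union of a square and a triangle. In this case \emph{pentagon} means induced 5-cycle. The number $\eta(v)$ of houses through $v$ is $w(xy)$ plus the total number of T-edges in the two squares at $v$. So $\eta(v)\le5$, and $v$ lies on $i(v)=p-\eta(v)$ pentagons. Each of them contains an F-neighbor of $v$. At a vertex with $\kappa>0$, the faces are its triangle, its two squares and a 5-cycle. This 5-cycle is not a house, by (F3), so pentagons exist.

\emph{Step 1: $p\le6$.} Suppose $p\ge7$, so $i\ge2$ everywhere. We first show that two-sided pentagons are faces. Take a counterexample $C$ bounding a minimal disc, with inner vertex set $X$. By (F2) and parity, at most six edges join $C$ to $X$.

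Suppose every vertex of $X$ has a neighbor on $C$. Then $G[X]$ is outerplanar with at least $2|X|-3$ edges. If $|X|\ge4$, it is maximal outerplanar and has two triangles at a vertex. If $|X|=1$, its vertex has four neighbors on $C$. If $|X|=2$ or $3$, six edges go to $C$, and two vertices of $X$ have a common neighbor on $C$. Each possibility contradicts $t=1$. So some $v\in X$ has no neighbor on $C$. Its triangle, squares and pentagons lie in the closed disc and are faces. This gives five faces at $v$, which is impossible.

It follows that every vertex is on a one-sided cycle of length at most $5$. By (F1), all vertices are within distance two of one such cycle. Since $t=1$, there are at most $35$ of them. So $n=30$ and $\kappa\equiv1/30$. Realize the faces by the spherical polygons of the $(3,4,5,4)$-solid. This makes $\Sigma$ the round projective plane. That solid has a regular decagon of edges off the equator, so edges are shorter than $\pi/5$. But one-sided curves have length at least $\pi$, a contradiction.

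\emph{Step 2: there is no vertex of type $Y$.} Let $v$ be one, with squares $vxx'a$ and $vyy'a$. As there is no prism, $a$ has type $Z$; say $ax'$ is a T-edge and $ay'$ an F-edge. Then $y'$ has type $Z$ and $w(yy')=2$, so $y$ has type $Y$ or $Z$. If it has type $Y$, there is a square $xyy'x''$ with $x''\in T(y')$. Then $\eta(x)=5$, and $x$ is on the pentagons $xyy'ax'$ and $xvay'x''$. This contradicts Step 1.

So $x$ and $y$ have type $Z$. Call a triangle of types $(Y,Z,Z)$ \emph{special}; we have shown that every vertex of type $Y$ is in one. Since $w(xx')=2$, the vertex $x'$ has type $Y$, so $T(a)$ is special. The second square on $yy'$ is $yy'zb_y$, with $y'z$ a T-edge. Here $b_y$ has type $Z$ and $w(b_yz)=2$, so $z$ has type $Y$ and $T(y')$ is special. Apply these two conclusions with $z$ and $x'$ in place of $v$. They show that the other F-neighbors of $y$ and $x$ lie in special triangles. So does $b$, because $vb$ is light. By connectivity all triangles are special.

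Each triangle is joined by edges with $w=2$ to at most two others, and its cone lies in these three. Among ten or more triangles, two have disjoint cones, contrary to (F1).

\emph{Step 3: cupolas.} A triangle with $w$-values $(1,1,0)$ now has an \emph{apex} of type $O$ and two \emph{bases} of type $Z$. Call the vertices of the other triangles \emph{ordinary}. A base has a \emph{heavy} F-edge with $w=2$, leading to a base, and an \emph{outer} F-edge. So the bases form cycles $b_0\dots b_{2k-1}$, the \emph{seams}, in which $b_{2j}b_{2j+1}$ is a T-edge with apex $x_j$ and $b_{2j+1}b_{2j+2}$ is heavy.

The square on $x_jb_{2j+1}b_{2j+2}$ ends at $x_{j+1}$. Otherwise its fourth vertex would have type $Z$ and no heavy edge. So the $x_j$ form a cycle, the \emph{top}, and $k\ge5$. The other square on a heavy edge is its \emph{outer square}. It is a 0-square on four bases, or a 1-square with two ordinary vertices. Call a base a \emph{0-base} or a \emph{1-base} accordingly. Then
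\[
\eta=\begin{cases}4&\text{at an apex or a 1-base},\\ 3&\text{at a 0-base},\\ 5-j&\text{at an ordinary vertex adjacent to $j$ bases}.\end{cases}
\]

No outer edge joins $b_j$ to $b_{j+s}$ for $s=2,3,4$. The first two would give an extra triangle, or a square on an edge with $w=0$. For $s=4$, the outer square gives, say, both $b_1b_5$ and $b_2b_6$. Then $x_1$ is on the three pentagons $b_1x_0x_1x_2b_5$, $b_1b_2x_1x_2b_5$ and $b_2x_1x_2b_5b_6$, contrary to Step 1.

Consider a pentagon through an apex, other than the top. It contains two or three consecutive apexes, flanked by bases. Two bases at distance two on the seam have no second common neighbor. By this and the last paragraph, after a shift of indices the pentagon is one of the following.
\begin{itemize}
\item[(I)] $b_0x_0x_1b_3o$, with $o$ ordinary. Then $b_0b_1b_2b_3o$ is a pentagon too, so $p=6$.
\item[(II)] $b_0x_0x_1x_2b_5$. The outer square at $b_0$ is the 0-square $b_{-1}b_0b_5b_6$, so $k\ge6$.
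\end{itemize}

\emph{Step 4: if there is a seam, then $p\le5$.} Suppose $p=6$. The pentagons (I) and (II) trace arcs on the top that cover each apex equally often: once if $k=5$, and twice otherwise. At each gap between consecutive apexes, at most one arc starts and at most one ends, and the outer square there determines its kind. So the arcs form closed chains of a single kind.

Two arcs of kind (I) do not overlap: $x_0x_1$ and $x_1x_2$ would put the 1-base $b_3$ on three pentagons. Hence $k\ne5$, and there is a chain of kind (II). In it, a 0-square joins a gap to the gaps three ahead and three behind, so $k=6$. This chain uses gaps of both parities, while a chain of kind (I) would use all gaps of one parity. So there are two chains of kind (II), and we may take the outer edges to be $b_0b_5$, $b_{11}b_6$, $b_2b_7$ and $b_1b_8$.

The seam with these edges is bipartite. A pentagon at $b_0$ without apexes must therefore use outer edges at two of $b_3,b_4,b_9,b_{10}$. None of these is adjacent to $b_0$, so a single outer edge joins the two. Its 0-square then closes up the graph with $n=18$. So $i(b_0)=1$, whereas $p=6$ requires $i(b_0)=3$.

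Before going on, note the following. If a pentagon $P$ shares a corner $e_1ve_2$ with a square, replacing $v$ by the opposite vertex of the square gives a 5-cycle $P^*$. It is a pentagon, since a chord would create a vertex of type $Y$.

\emph{Step 5: there is no seam.} Suppose there is one, so $p\le5$. First, no pentagon shares a corner with a square. For otherwise $i(e_1)=i(e_2)=2$, so $p=5$ and $\eta(e_1)=\eta(e_2)=3$. This is possible only in a 0-square. Then $i(v)=2$, but the F-neighbors $e_1,e_2$ of $v$ lie only on $P$ and $P^*$, and $v\notin P^*$.

Now let $P$ be a pentagon without apexes. At each base it uses the T-edge of the seam, so it has $0$, $2$ or $4$ bases. Each ordinary vertex on $P$ has $\eta\le4$, so it is adjacent to a base.

With no bases, T-edges and F-edges alternate on $P$, which is impossible. With four bases, the fifth vertex $o$ has two 1-bases as F-neighbors. Then $p=5$ and these lie on $P$ only, while $i(o)=2$.

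With two bases, $P=ybb'y'z$, where $b,b'$ are 1-bases, so $p=5$. The edges $zy,zy'$ are not both T-edges. So $z$ is adjacent to exactly one base $b_z$, and $i(z)=1$. The 1-base $b_z$ is on a pentagon, which must also have two bases and no apex. That pentagon contains $b_zz$, so it is a second pentagon at $z$.

Thus every pentagon is a top or of kind (II). A 1-base lies on none of these and a 0-base on at most one, so $p\le4$. Then apexes have $i=0$, and there are no pentagons at all, a contradiction.

\emph{Step 6: conclusion.} All vertices are now ordinary with $\eta=5$. So $p=6$, the pentagons partition $V(G)$, and none shares a corner with a square. If no pentagon has a T-edge, Lemma \ref{solid} applies. Suppose some pentagon $P$ has one.

Let $K$ be the simple cubic graph whose vertices are the triangles and whose edges are the squares. We claim that $K$ has no 3-cycle. Given one, choose an F-edge from each of its three squares and join them up by T-edges. On average $9/4$ T-edges are needed, so some choice needs at most two. Fewer than two would give an extra triangle or square. Exactly two give a pentagon. As it shares no corner with a square, reversing all three choices removes both T-edges, which again gives an extra triangle or square.

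So $P$ has a single T-edge $vx$, and runs over a 4-cycle $uu_1u_2u_3$ of $K$, with $u=T(v)$. Let $vxx_2b$ be the square on $vx$. Then $b,x_2\notin P$. The pentagon $P'$ through $b$ avoids $v$, so its T-edge is $bx_2$. It runs over a 4-cycle $u'u_1'u_2'u_3'$, with $u'=T(b)$.

The triangles and squares along $P$ connect all neighbors of $P$ other than $b,x_2$ outside $P$. So by (F2), $P$ is a face if it is two-sided. Together with $T(v)$ and the square on $vy$, it forms a cone at $v$. The same holds at $x$ with the square on $xy$. So $P$ is one-sided, or $T(v)$ is, or both of these squares are. The same holds for $P'$.

As $K$ has no 3-cycle, $\{u,u_1,u_3\}$ and $\{u',u_1',u_3'\}$ are disjoint, $u_2\ne u'$ and $u_2'\ne u$. Also $P\cap P'=\emptyset$. So the only possible intersections are of $P$ with one of the two squares at $T(b)$, and of $P'$ with one of the two at $T(v)$. We obtain two disjoint one-sided cycles, contrary to (F1).

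\subsection{The 5-regular cases}
Here $t\ge4$ by (F4). Let $\tau(uv)$ count the triangles on the edge $uv$.

\begin{lemma}\label{triangles}
Two-sided triangles are faces.
\end{lemma}
\begin{proof}
Let $C=a_1a_2a_3$ be a counterexample bounding a minimal disc, with inner vertex set $X$. Triangles meeting $X$ are faces. So a vertex of $X$ is on at most one non-triangular face, and is not adjacent to all of $C$. The number $d_i$ of inner edges at $a_i$ is $1$ or $2$, and $C$ has at least three neighbors on each side. If $d_i=1$, that inner edge is on exactly one triangle, and this triangle contains an edge of $C$.

For $(d_i)=(1,1,1)$ there is no such triangle. For $(1,1,2)$ there is only one. It lies on $a_1a_2$, and its third vertex is on two non-triangular faces. For $(2,2,2)$ there are no outer triangles, so all inner faces meeting $C$ are triangles. The three inner neighbors then form a face and have degree $4$.

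For $(1,2,2)$, let $a_1a_3b_1$ be the inner triangle at $a_1$. At most one edge of $C$ has an outer triangle, and $a_1$ needs two outer triangles. So $t=4$ and that edge contains $a_1$. The vertex of $C$ off it has three inner triangles, so it is $a_3$. We obtain triangles $a_3b_1b_3$, $a_2a_3b_3$ and $a_2b_2b_3$. The inner face on $a_1a_2$ is the non-triangular face of both $b_1$ and $b_2$. Hence all five faces at $b_3$ are triangles, contrary to $t=4$.
\end{proof}

\begin{lemma}\label{links}
If $\tau(vw)\le1$, then the links of $v$ and $w$ do not both contain cycles.
\end{lemma}
\begin{proof}
Such cycles avoid $w$ and $v$ respectively, so they give cones. The two cones contain one-sided triangles, which meet. So the common neighbor $u$ of $v,w$ lies on both cycles, and $\tau(uv),\tau(uw)\ge3$. In the link of $u$, the vertices $v,w$ are adjacent, have degree at least $3$, and have no common neighbor. This needs six vertices.
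\end{proof}

\subsection*{Case (10)}
Every link contains a cycle, so $\tau\ge2$ everywhere. If $t=5$, all links are 5-cycles and Lemma \ref{solid} applies. If $t\ge6$, every vertex is on a one-sided triangle, so it lies on or next to a fixed one $T$.

Nine edges leave $T$, and each edge of $T$ is on a second triangle. If $n\ge10$, it follows that one vertex $o$ is adjacent to all of $T$, and six others have one neighbor in $T$ each. As $\tau\ge2$, all six are adjacent to $o$, which is impossible. So $G$ is $K_6$ or the complement of $C_8$, $2C_4$ or $C_3\cup C_5$. The last has vertices on only five triangles, and the others are vertex-transitive.

\subsection*{Case (11)}
A link is a tree, or is disconnected and contains a cycle. By Lemma \ref{links}, no edge has $\tau=0$. So each link is a tree or $K_3\cup K_2$; call a vertex of the latter kind an \emph{ear}. The ears are the vertices of copies of $K_4$. These copies are disjoint and contain one-sided triangles, so there is at most one. No vertex outside it is adjacent to two ears.

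Suppose $\tau(bb')\ge3$. The links of $b$ and $b'$ are trees. At most one common neighbor $z$ has $\tau(bz)\ge2$, and at most one has $\tau(b'z)\ge2$. So some common neighbor is an ear, and $\tau(bb')=3$, since $\tau(bb')=4$ would give four.

Suppose there is a $K_4$. Each ear $w$ has one triangle $wbb'$ outside it. If $\tau(bb')=3$, one of the three triangles on $bb'$ is one-sided. It meets the $K_4$, so it is $wbb'$. By (F1), this happens for at most one ear.

For any other ear, the links of $b$ and $b'$ are paths, starting $w,b',c,c_1$ and $w,b,c,c_2,c_3$. The link of $c$ is the path $c_1,b,b',c_2$ extended at one end, by symmetry by an edge $c_2w'$. The link of $c_2$ is then the path $w',c,b',c_3$ extended at one end. Extending at $w'$ would make $c_3$ a second ear adjacent to $b'$. So it extends at $c_3$, and $w'$ is an ear with triangle $w'cc_2$ and $\tau(cc_2)=2$. This pairs up the ears with $\tau=2$, so there are four of them. We get two disjoint sets of the form $B=\{w,b,b',c,c_2,w'\}$.

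By (F1), one of them spans no one-sided cycle. Its four triangles are faces. With the edge $ww'$, they leave two regions, bounded by $wbcw'$ and $wb'c_2w'$. These contain $c_1$ and $c_3$ respectively. The other two ears lie in the same region, so $\{b,c\}$ or $\{b',c_2\}$ is a cut. Hence there is no $K_4$, and every link is a path $u_0\dots u_4$.

There are $n$ edges with $\tau=1$, each opposite to one vertex in its triangle. At $v$, such an opposite edge is $u_1u_2$ or $u_2u_3$. It cannot be both, for the link of $u_2$ would be disconnected. So it is exactly one of them, say $u_2u_3$. The triangles $vu_1u_2$ with no edge of $\tau=1$ thus partition $V(G)$. The other triangles pair up as $vu_2u_3$ and $vu_3u_4$. So $G$ is an expansion of kind (E2). A loop or double edge in $K$, or a rim of length $3$, would add an edge to some link.

A vertex with $\kappa>0$ has four triangular faces, and a face of length at most $5$ on the corner $u_0vu_4$. In the universal cover, a cycle on this corner contains $u_1$ and $u_2$ and has length at least $6$. So that face is essential, and $\ell\le5$. Suppose $G$ is not vertex-transitive. If $\ell=5$, then $\kappa\le1/30$ and $|K|=n/3\ge10$, contrary to Lemma \ref{expansion}. If $\ell=4$, that lemma gives $n=12$. As $\kappa\le1/12$, every vertex then has faces $(3,3,3,3,4)$, and Lemma \ref{solid} gives a contradiction.

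This proves Theorem \ref{ten} under (a).

\section{Graphs without a Kuratowski minor}\label{sec minor}

\begin{proposition}\label{minor}
A $3$-connected $5$-walk-constant graph $G$ with property (b) or (c) is planar or is one of $K_5$, $K_{3,3}$, $V_8$.
\end{proposition}
\begin{proof}
The only nonplanar 3-connected graph with no $K_{3,3}$ minor is $K_5$ \cite{Hall}. So let $G$ be nonplanar with no $K_5$ minor, and $G\ne V_8$. The proof of Lemma \ref{cycles} shows that $t,q,p$ are constant.

By Wagner's theorem \cite{Wagner}, an edge-maximal graph with no $K_5$ minor is built from plane triangulations and $V_8$ by pasting along triangles and edges. Hence $G$ spans a graph pasted from triangulations along triangles, and $d\le5$. Split the pieces until all their triangles are faces. As $G$ is nonplanar, some triangle $S$ lies in three or more pieces. Choose such an $S$ and a branch at $S$ that is minimal. That branch is planar with $S$ as a face. So $G-S$ has at least three components, and for one of them, $X$, we can draw $G[X\cup S]$ in a disc with $S$ on the boundary. Each vertex of $S$ has a neighbor in every component.

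Let $d=3$. Then $S$ is independent and $t=0$. A cubic graph of girth at least $6$ has a Petersen minor \cite{RST}, hence a $K_5$ minor, so the girth is $4$ or $5$. A shortest cycle meeting $S$ contains two vertices of $S$. It crosses some component in a path of length two, and by 3-connectivity that component is a single vertex. For girth $4$ we get $K_{2,3}$, and $G=K_{3,3}$ as in Case (2). For girth $5$, just one component is a single vertex, and every pentagon meeting $S$ contains it. So $3p=2p$, which is absurd.

Let $d=4$ or $5$. Draw $G[X\cup S]$ with the triangle on $S$ added as the outer face, and let $e$ edges join $X$ to $S$. There are $1+((d-2)|X|+e)/2$ inner faces. Give weight $1/5$ to the corners of the three faces on the edges of that triangle, and weight $1/|f|$ to the corners of every other face $f$. At most $e-3$ corners of the latter kind are at $S$. So the corners at $X$ have total weight at least
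\[
\frac{(d-2)|X|+e}2-2-\frac{e-3}3+\frac35>\Bigl(\frac d2-1\Bigr)|X| ,
\]
since $e\ge3$. Some vertex of $X$ thus has weight above $d/2-1$. Hence $t\ge4$ if $d=5$. If $d=4$, then $t\ge2$, or $t=1$ and $q\ge2$.

For $d=4$, each component receives at least four edges by parity. So there are three components with four edges each, and $S$ is independent. Each $s\in S$ has two neighbors in one component and one in each of the others. So $t=1$, those two neighbors are adjacent, and $q\ge2$. A 4-cycle through $s$ then crosses two components, through vertices having two neighbors in $S$. By 3-connectivity, each component has at most one such vertex, and it has exactly two neighbors in $S$. As $q\ge2$, there are three such vertices, with the same two neighbors. The third vertex of $S$ is then on no 4-cycle, a contradiction.

For $d=5$, a vertex of $S$ with no neighbor in $S$ is on at most three triangles. So $S$ spans $j\in\{2,3\}$ edges, and some $s\in S$ is adjacent to both others. It has one neighbor in each of three components. At most $15-2j$ edges leave $S$, and by 3-connectivity they have at least nine distinct ends. So at most $6-2j$ vertices outside $S$ have two or more neighbors in $S$, where a vertex with three is counted twice. Hence $s$ is on at most two triangles, a contradiction.
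\end{proof}

The graphs $K_5$, $K_{3,3}$ and $V_8$ are vertex-transitive. So Proposition \ref{minor} and Section \ref{sec surf} prove Theorem \ref{ten}.

\begin{proof}[Proof of Theorem \ref{main}]
A walk-regular graph is regular. If its degree is at most $2$, it is $K_1$, $K_2$ or a cycle. Otherwise it is 3-connected by Theorem \ref{conn}, and vertex-transitive by Theorem \ref{ten}. The list follows from Proposition \ref{minor} and the theorem of Fleischner and Imrich \cite{FI}: the 3-connected vertex-transitive planar graphs are those of the Platonic and Archimedean solids, prisms and antiprisms.
\end{proof}

\end{document}
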